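\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,hyperref,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\BR}{\mathrm{BR}}

\allowdisplaybreaks

\begin{document}

\title{Exact solution of the one-loop seesaw equation
and resummed charged-lepton decays
in a model with soft flavour violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-Higgs-doublet seesaw model in which the family lepton
numbers are broken only by the mass matrix $M_R$ of the right-handed
neutrinos. Numerical work with real parameters has shown that the one-loop
corrections to the light-neutrino mass matrix can shift the branching ratios
of $\ell_1^- \to \ell_2^- \ell_3^+ \ell_3^-$ by orders of magnitude.
We solve the underlying one-loop equation by radicals, for complex
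parameters and either mass ordering. It has sixteen solutions for the Yukawa
couplings for \emph{almost every} $M_R$, so the three complex constraints
that hold at tree level disappear altogether. We also resum the terms of the
decay amplitudes that are enhanced by inverse charged-lepton masses. These
terms spoil the suppression of $\mu^- \to e^- e^+ e^-$ at the published
benchmark points, at two of them by three orders of magnitude or more.
Finally, we construct a suppression that survives the resummation and leaves
$\tau^- \to \mu^- \mu^+ \mu^-$ observable. It is available at one loop for
generic neutrino data, including data for which it is impossible at tree
level.
\end{abstract}

\newpage

\section{Introduction}
\label{introduction}

Neutrinos change flavour, but no charged lepton has yet been seen to do so.
The branching ratio (BR) of $\mu^- \to e^- e^+ e^-$ is below
$1.0 \times 10^{-12}$, while the bounds on the analogous $\tau^-$ decays are
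about $2 \times 10^{-8}$~\cite{rpp}. The planned sensitivities are
$10^{-16}$~\cite{Mu3e} and $10^{-9}$ or better~\cite{Belle-II},
respectively. A model in which the $\tau^-$ decays are observable must
therefore make the muon decay much rarer.

We consider the model of~\cite{GL1,AGL}, which has two Higgs doublets
$\Phi_{1,2}$ and three right-handed neutrinos. With $D_L$ denoting the lepton
doublets,
\be
\label{lagrangian}
\mathcal{L} \supset - \sum_{k=1}^2 \left( \Phi_k^\dagger\, \bar\ell_R\,
\Gamma_k + \tilde\Phi_k^\dagger\, \bar\nu_R\, \Delta_k \right) D_L
- \frac{1}{2}\, \bar\nu_R M_R\, C \bar\nu_R^T + \mathrm{H.c.}
\ee
The family lepton numbers are broken \emph{softly}, by $M_R$ alone, so all
four Yukawa matrices are diagonal. In the Higgs basis $\Gamma_1$ gives mass
to the charged leptons, and
\be
\Gamma_2 = \diag \left( \gamma_e, \gamma_\mu, \gamma_\tau \right), \quad
\Delta_1 = \diag \left( d_e, d_\mu, d_\tau \right), \quad
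\Delta_2 = \diag \left( \delta_e, \delta_\mu, \delta_\tau \right).
\ee
We make two assumptions, both of which are also made in~\cite{source}:
\begin{enumerate}
\renewcommand{\labelenumi}{\Alph{enumi}.}
\item The doublets do not mix. Thus
  $\varphi_1^0 = (v + H + i G^0) / \sqrt{2}$ with $v = 246$\,GeV, and
  $\varphi_2^0 = (S_3^0 + i S_4^0) / \sqrt{2}$, where $S^0_{3,4}$ have masses
  $M_{3,4}$.
\item The heavy-neutrino masses $m_{4,5,6}$ lie far above $M_{3,4}$ and below
  the Planck mass.
\end{enumerate}
In this limit the five decays $\ell_1^- \to \ell_2^- \ell_3^+ \ell_3^-$
proceed through $S^0_{3,4}$ exchange. They depend on $M_R$ through the
off-diagonal elements of
\be
\label{xi}
\xi \equiv \frac{1}{16 \pi^2} \ln \frac{M_R M_R^\dagger}{\mu^2},
\ee
which do not depend on the scale $\mu$. In the notation of~\cite{AGL,source},
$\xi = \sqrt{2} X$.

Aeikens, Ferreira, Grimus, Jur\v{c}iukonis, and Lavoura~\cite{source}
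extracted $M_R$ from the light-neutrino mass matrix $\mc_\nu$ with the
one-loop corrections of~\cite{GL2} included. They found that the corrections
may change the BRs by several orders of magnitude, and may help to suppress
$\mu^- \to e^- e^+ e^-$ by producing zeros of $\xi_{e\mu}$. Their analysis
rests on a numerical minimization with real parameters and normal mass
ordering, and on amplitudes of first order in $\xi$. A later study of the
two-body decays in the same model~\cite{JL} obtains $M_R$ from the tree-level
formula.

We go beyond~\cite{source} in three ways:
\begin{itemize}
\item We solve the one-loop equation for $\mc_\nu$ in closed form, with no
  assumption on phases or mass ordering. The solution shows the full extent
  of the effect: \emph{at one loop, almost every $M_R$ is compatible with a
  given $\mc_\nu$}.
\item We sum the terms of order $(\xi v / m_\ell)^n$ in the decay amplitudes.
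  It turns out that \emph{a zero of $\xi_{e\mu}$ is not enough to suppress
  $\mu^- \to e^- e^+ e^-$} when both $\tau \to e$ and $\tau \to \mu$
  transitions are sizeable.
\item We prove that the one-loop corrections allow
  $\xi_{e\mu} = \xi_{e\tau} = 0$, which removes $\mu^- \to e^- e^+ e^-$ for
  all $n$. For the matrices $\mc_\nu$ used in~\cite{source}, \emph{this is
  impossible at tree level}.
\end{itemize}

Several of our tools have antecedents. Treating the heavy-neutrino masses as
input and the Yukawa couplings as output is the idea of Casas and
Ibarra~\cite{CI}. It has been extended to loop-induced
masses~\cite{master,miele} and to two doublets with one right-handed
neutrino~\cite{IS,JGJ}, but those parametrizations do not keep the Yukawa
matrices diagonal. The resummation of chirally enhanced terms is well known
in supersymmetry, see~\cite{CHR} and references therein. The misalignment of
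$\Gamma_1$ and $\Gamma_2$ by neutrino loops is discussed in~\cite{IS}. That
$\tau \to \mu$ and $\tau \to e$ transitions together induce $\mu \to e$ has
been exploited in~\cite{ISS,ADG}.

Section~\ref{light} counts the solutions of the one-loop equation, and
section~\ref{branching} derives the resummed decay rates.
Section~\ref{procedure} gives the solutions explicitly. The suppression of
the muon decay and the benchmark points are the subject of
section~\ref{results}, and section~\ref{conclusions} sums up. An appendix
verifies a non-degeneracy condition.

\section{The light-neutrino mass matrix}
\label{light}

Let $U_R^\dagger M_R U_R^\ast = \widetilde m \equiv \diag (m_4, m_5, m_6)$.
The one-loop formula of~\cite{GL2}, in the form used in~\cite{source}, is
\be
\label{seesaw}
\mc_\nu = \Delta_1 F \Delta_1 + \Delta_2 G \Delta_2,
\qquad
F = U_R^\ast f(\widetilde m)\, U_R^\dagger,
\quad
G = U_R^\ast\, g(\widetilde m)\, U_R^\dagger,
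\ee
where, with $m_Z = 91$\,GeV and $m_H = 125$\,GeV,
\begin{subequations}
\label{fg}
\begin{align}
m f(m) &= - \frac{v^2}{2} + \frac{3 m_Z^2}{32 \pi^2} \ln \frac{m^2}{m_Z^2}
+ \frac{m_H^2}{32 \pi^2} \ln \frac{m^2}{m_H^2},
\\
m g(m) &= \frac{M_3^2}{32 \pi^2} \ln \frac{m^2}{M_3^2}
- \frac{M_4^2}{32 \pi^2} \ln \frac{m^2}{M_4^2}.
\end{align}
\end{subequations}
At tree level $m f = - v^2 / 2$ and $g = 0$. If $M_3 \neq M_4$ and $m$ obeys
assumption~B, then neither function vanishes, $|m f|$ decreases with $m$, and
$|m g|$ increases. Hence \emph{$g/f$ is strictly monotonic}.

In~\cite{source}, equation~\eqref{seesaw} is treated as a transcendental
equation for $M_R$. We read it instead as an algebraic equation for the
$d_\ell$ and $\delta_\ell$. We number the flavours $e, \mu, \tau$ as
$1, 2, 3$, write $\mc_{ij}$ for the elements of $\mc_\nu$, and suppose that
$\mc_\nu$, $F$, and $G$ have no zeros on the diagonal. After fixing a square
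root of each diagonal element, we set
\be
\label{pq}
d_i = p_i\, \frac{\sqrt{\mc_{ii}}}{\sqrt{F_{ii}}},
\qquad
\delta_i = q_i\, \frac{\sqrt{\mc_{ii}}}{\sqrt{G_{ii}}},
\ee
and
\be
a_{ij} = \frac{F_{ij}}{\sqrt{F_{ii}} \sqrt{F_{jj}}}, \qquad
b_{ij} = \frac{G_{ij}}{\sqrt{G_{ii}} \sqrt{G_{jj}}}, \qquad
c_{ij} = \frac{\mc_{ij}}{\sqrt{\mc_{ii}} \sqrt{\mc_{jj}}}.
\ee
Then~\eqref{seesaw} is equivalent to\footnote{Three pairwise equations among
  three angles, with sixteen solutions, also arise in the closure problem
  for molecular chains~\cite{coutsias}.}
\be
\label{system}
p_i^2 + q_i^2 = 1,
\qquad
a_{ij}\, p_i p_j + b_{ij}\, q_i q_j = c_{ij} \quad (i < j).
\ee
If the term with $G$ is absent, one finds instead $a_{ij}^2 = c_{ij}^2$.
These are three complex constraints on $M_R$ that no choice of Yukawa
couplings can evade.

To count the solutions of~\eqref{system} we define, for
$\{ i, j, k \} = \{ 1, 2, 3 \}$,
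\be
\label{Dk}
\omega_{ij} = a_{ij}^2 - b_{ij}^2, \qquad
\kappa_k = b_{ij} a_{ik} a_{jk} - a_{ij} b_{ik} b_{jk}, \qquad
D_k = \kappa_k^2 - c_{ij}^2\, \omega_{ik}\, \omega_{jk},
\ee
and suppose that
\be
\label{generic}
D_1 D_2 D_3 \neq 0.
\ee
Complete each complex circle to the projective conic
$p_i^2 + q_i^2 = h_i^2$, which is a copy of $\mathbb{CP}^1$. The other
equations become $a_{ij} p_i p_j + b_{ij} q_i q_j = c_{ij} h_i h_j$. On
$(\mathbb{CP}^1)^3$ they have degrees $(2,2,0)$, $(2,0,2)$, and $(0,2,2)$.
Their intersection number is the coefficient of $x_1 x_2 x_3$ in
$8 (x_1 + x_2)(x_1 + x_3)(x_2 + x_3)$, which is 16. By B\'ezout's theorem for
products of projective spaces~\cite{shafarevich}, if the common zeros are
finitely many, then there are exactly sixteen, counted with multiplicity.

No common zero lies at infinity. Indeed, if $h_k = 0$, we may take
$(p_k, q_k) = (1, \eta)$ with $\eta^2 = -1$. For each $i \neq k$ we then have
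$a_{ik} p_i + \eta b_{ik} q_i = 0$. The coefficients $a_{ik}$ and $b_{ik}$
cannot both vanish, since that would make $D_k = 0$. Therefore
\be
(p_i, q_i) = \lambda_i \left( - \eta b_{ik},\, a_{ik} \right),
\qquad
h_i^2 = \lambda_i^2\, \omega_{ik},
\qquad
\lambda_i \neq 0.
\ee
The remaining equation reads $\lambda_i \lambda_j \kappa_k = c_{ij} h_i h_j$,
and its square is $D_k = 0$, contrary to~\eqref{generic}. The common zeros
thus form a projective variety contained in an affine space, which is
necessarily a finite set. Hence~\eqref{system} has sixteen solutions.

It remains to see how restrictive our suppositions are. Both $F$ and $G$ are
linear combinations of $M_R^{-1}$ and $M_R^{-1} \xi$. They are therefore
real-analytic on the connected set of invertible complex symmetric matrices.
Each $D_k$ is a rational function of their elements. In
appendix~\ref{appendixA} we show that, whatever the $c_{ij}$, none of the
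$F_{ii}$, $G_{ii}$, and $D_k$ vanishes identically. The zeros of a
non-trivial real-analytic function have measure zero, and we arrive at our
\emph{main result}:
\begin{quote}
Let $M_3 \neq M_4$, and let $\mc_\nu$ be any complex symmetric matrix without
zeros on the diagonal. For every $M_R$ outside a closed set of measure zero,
equation~\eqref{seesaw} has exactly sixteen solutions $(\Delta_1, \Delta_2)$,
counted with multiplicity.
\end{quote}
Even a complete knowledge of $\mc_\nu$, Majorana phases included, thus
implies no equation among $\xi_{e\mu}$, $\xi_{e\tau}$, $\xi_{\mu\tau}$, and
the heavy-neutrino masses. The solutions are in general complex, and they may
involve cancellations between the two terms of~\eqref{seesaw}. Whether they
are small enough to be perturbative must be checked in each case, by using
the formulas of section~\ref{procedure}.

\section{Decay rates}
\label{branching}

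Below the seesaw scale the model is a two-Higgs-doublet model with
charged-lepton Yukawa matrices $\Gamma_k + \delta \Gamma_k$. Apart from
traces, which do not change flavour, the neutrino couplings enter the
one-loop renormalization-group equations as~\cite{review,IS}
\be
\label{rge}
16 \pi^2\, \frac{\mathrm{d} \Gamma_k}{\mathrm{d} \ln \mu} \supset
\sum_{n=1}^2 \left( \frac{1}{2}\, \Gamma_k \Delta_n^\dagger \Delta_n
- 2\, \Gamma_n \Delta_k^\dagger \Delta_n \right).
\ee
Each of the corresponding matching diagrams contains one heavy neutrino,
whose mass $m_j$ is its only scale. The diagram therefore equals its term
in~\eqref{rge}, with the projector on that neutrino inserted between
$\Delta^\dagger$ and $\Delta$, times
$[\ln (m_j / \mu) + \mathrm{const}] / (16 \pi^2)$. Upon summing over $j$, the
constants give diagonal matrices. We absorb all diagonal corrections in
$\Gamma_{1,2}$, and are left with the off-diagonal part of
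\be
\label{matching}
\delta \Gamma_k = \sum_{n=1}^2 \left( \frac{1}{4}\, \Gamma_k
\Delta_n^\dagger\, \xi\, \Delta_n
- \Gamma_n \Delta_k^\dagger\, \xi\, \Delta_n \right).
\ee
Let $Y \equiv \Gamma_1 + \delta \Gamma_1$ and
$y_\ell \equiv \sqrt{2} m_\ell / v$. The diagonal of $Y$ is adjusted to give
the physical masses. The couplings of $\Phi_2$ to the mass eigenstates are
given by the matrix $\rho$ in
\be
\label{rho}
Y = V_R\, \diag \left( y_e, y_\mu, y_\tau \right) V_L^\dagger,
\qquad
\rho = V_R^\dagger \left( \Gamma_2 + \delta \Gamma_2 \right) V_L.
\ee
To first order in $\xi$, this gives for $\ell \neq \ell'$
\be
\label{first}
\rho_{\ell \ell'} = (\delta \Gamma_2)_{\ell \ell'}
+ \frac{(y_{\ell'} \gamma_{\ell'} - y_\ell \gamma_\ell)\, Y_{\ell \ell'}
+ (y_\ell \gamma_{\ell'} - y_{\ell'} \gamma_\ell)\, Y_{\ell' \ell}^\ast}
{y_\ell^2 - y_{\ell'}^2}.
\ee
Inserting~\eqref{matching}, one finds term by term that
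$\rho_{\ell \ell'} = - \xi_{\ell \ell'} A_{\ell \ell'} /
(m_\ell^2 - m_{\ell'}^2)$, where $A_{\ell \ell'}$ is the expression in
equation~(30b) of~\cite{AGL}. This is the amplitude used in~\cite{source},
and it provides an independent check of~\eqref{matching}.

The expansion parameter in~\eqref{first} is, however, $Y_{\ell \ell'} / y$
rather than the loop factor, because $\delta \Gamma_1$ contains a term that
is not proportional to $\Gamma_1$. Inverse powers of the $y_\ell$ arise only
from $V_{L,R}$. These matrices do not change when $Y$ is rescaled, so each
inverse power comes with one off-diagonal element of $Y$, hence with at least
one loop. Consequently, the $n$-loop terms with $n$ inverse powers are
obtained, for all $n$, by performing the diagonalization~\eqref{rho} exactly
with
\be
\label{enhanced}
Y_{\ell \ell'} = - \gamma_\ell\, d_\ell^\ast\, \xi_{\ell \ell'}\,
\delta_{\ell'} \quad (\ell \neq \ell'),
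\qquad
\rho = V_R^\dagger \Gamma_2 V_L.
\ee
Every other term has a loop factor that is not compensated by $1/y$.
Equations~\eqref{matching} and~\eqref{rho} contain both this series and the
complete first-order result. Note that the neutrino mass matrix seen in
oscillations is $V_L^T \mc_\nu V_L$.

The exchange of $S^0_{3,4}$ generates scalar four-lepton operators. Their
coefficients have moduli
$\frac{1}{2} | \rho_{\ell \ell'} \rho_{\ell' \ell'} |\,
| M_3^{-2} \pm M_4^{-2} |$, and likewise with $\rho_{\ell' \ell}$ in place of
$\rho_{\ell \ell'}$. For massless final leptons, equation~(24) of~\cite{AGL}
then gives
\be
\label{BR}
\BR \left( \ell^- \to \ell^{\prime -} \ell^{\prime +} \ell^{\prime -} \right)
= B_\ell\, \Omega \left| \rho_{\ell' \ell'} \right|^2 \Sigma_{\ell \ell'},
\qquad
\Sigma_{\ell \ell'} \equiv \left| \rho_{\ell \ell'} \right|^2
+ \left| \rho_{\ell' \ell} \right|^2,
\ee
where $B_\mu = 1$ and $B_\tau = 0.178$ are the BRs of
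$\ell^- \to e^- \bar\nu \nu$, and
\be
\Omega = \frac{v^4}{32} \left[ \frac{3}{4} \left( \frac{1}{M_3^4}
+ \frac{1}{M_4^4} \right) + \frac{1}{2 M_3^2 M_4^2} \right].
\ee

\subsection{A prediction}

Let $\gamma^2$ and $\gamma^2 - \epsilon$ be the largest and the smallest
eigenvalue of $\rho^\dagger \rho$. They do not depend on $V_{L,R}$; in the
approximation~\eqref{enhanced} they are the largest and the smallest
$|\gamma_\ell|^2$. The diagonal elements of $\rho^\dagger \rho$ and of
$\rho \rho^\dagger$ lie between these two numbers, and their off-diagonal
elements have moduli at most $\epsilon / 2$. Applying the Cauchy--Schwarz
inequality to the $(e, \mu)$ elements, we get
\be
\left| \rho_{\tau e} \rho_{\tau \mu} \right|,\
\left| \rho_{e \tau} \rho_{\mu \tau} \right| \le K + \frac{\epsilon}{2},
\qquad
K^2 \equiv \left( |\rho_{ee}|^2 + |\rho_{\mu\mu}|^2 \right) \Sigma_{\mu e}.
\ee
With $x_\ell \equiv |\rho_{\tau \ell}|^2 - |\rho_{\ell \tau}|^2$, it follows
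that
\be
\Sigma_{\tau e} \Sigma_{\tau \mu} + x_e x_\mu
= 2 \left| \rho_{\tau e} \rho_{\tau \mu} \right|^2
+ 2 \left| \rho_{e \tau} \rho_{\mu \tau} \right|^2
\le \left( 2 K + \epsilon \right)^2.
\ee
Clearly $|x_e| \le \Sigma_{\tau e}$. The $(\mu, \mu)$ element of
$\rho^\dagger \rho - \rho \rho^\dagger$ gives
$|x_\mu| \le \epsilon + \Sigma_{\mu e}$. The $(e, e)$ element of
$\rho^\dagger \rho + \rho \rho^\dagger$ gives
$2 |\rho_{ee}|^2 \le 2 \gamma^2 - \Sigma_{\tau e}$, whence
$4 K^2 + \Sigma_{\tau e} \Sigma_{\mu e} \le 8 \gamma^2 \Sigma_{\mu e}$.
Altogether,
\be
\label{inequality}
\Sigma_{\tau e} \left( \Sigma_{\tau \mu} - \epsilon \right)
\le \left( \sqrt{8 \gamma^2 \Sigma_{\mu e}} + \epsilon \right)^2.
\ee
Using~\eqref{BR} and $|\rho_{\mu\mu}| \le \gamma$, we obtain a
\emph{prediction}:
\begin{quote}
If $\epsilon = 0$, then for all $M_R$, $\Delta_1$, and $\Delta_2$
\[
\BR \left( \mu^- \to e^- e^+ e^- \right) \ge
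\frac{\BR \left( \tau^- \to e^- e^+ e^- \right)\,
\BR \left( \tau^- \to \mu^- \mu^+ \mu^- \right)}
{8 B_\tau^2\, \Omega\, \gamma^4}.
\]
\end{quote}
The first-order amplitudes violate this inequality near $\xi_{e\mu} = 0$. For
$\epsilon \neq 0$ one must use~\eqref{inequality}, which bounds the muon
decay as long as
$\Sigma_{\tau e} (\Sigma_{\tau \mu} - \epsilon) > \epsilon^2$.

\subsection{Suppressing $\mu^- \to e^- e^+ e^-$}
\label{suppressing}

We now allow arbitrary $\gamma_\ell$ and expand~\eqref{enhanced} near a zero
of $\xi_{e\mu}$. We count $\xi_{e\tau}$ and $\xi_{\mu\tau}$ as first order
and $\xi_{e\mu}$ as second order. We choose the diagonal elements of
$V_{L,R}$ positive and define, for $\ell = e, \mu$,
\be
r_\ell = (V_R)_{\ell \tau}, \qquad
l_\ell = (V_L)_{\ell \tau}, \qquad
\theta_{R} = (V_{R})_{e \mu}, \qquad
\theta_{L} = (V_{L})_{e \mu}.
\ee
To this order unitarity gives $(V_R)_{\tau \ell} = - r_\ell^\ast$ and
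$(V_R)_{\mu e}^\ast = - \theta_R - r_e r_\mu^\ast$, and similarly for $V_L$.
Neglecting $y_e$, the off-diagonal elements of the first equation
in~\eqref{rho} yield
\begin{subequations}
\label{angles}
\begin{align}
r_\ell &= \frac{y_\tau Y_{\ell \tau} + y_\ell Y_{\tau \ell}^\ast}
{y_\tau^2 - y_\ell^2},
&
l_\ell &= \frac{y_\tau Y_{\tau \ell}^\ast + y_\ell Y_{\ell \tau}}
{y_\tau^2 - y_\ell^2},
\\
\theta_R &= \frac{Y_{e \mu} - y_\tau r_e l_\mu^\ast}{y_\mu},
&
\theta_L &= \frac{Y_{\mu e}^\ast - y_\tau l_e r_\mu^\ast}{y_\mu}.
\end{align}
\end{subequations}
The products in the second line are enhanced by $m_\tau / m_\mu$, as
in~\cite{CHR}. From $\rho = V_R^\dagger \Gamma_2 V_L$ we find
$\rho_{\tau \ell} = \gamma_\ell r_\ell^\ast - \gamma_\tau l_\ell^\ast$,
$\rho_{\ell \tau} = \gamma_\ell l_\ell - \gamma_\tau r_\ell$, and
\begin{subequations}
\label{second}
\begin{align}
\rho_{e \mu} &= \gamma_e \theta_L
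- \gamma_\mu \left( \theta_R + r_e r_\mu^\ast \right)
+ \gamma_\tau r_e l_\mu^\ast,
\\
\rho_{\mu e} &= \gamma_e \theta_R^\ast
- \gamma_\mu \left( \theta_L^\ast + l_e^\ast l_\mu \right)
+ \gamma_\tau l_e^\ast r_\mu.
\end{align}
\end{subequations}
In~\eqref{first} both couplings are proportional to $\xi_{e\mu}$. Here they
are not, and in general no value of $\xi_{e\mu}$ cancels both. The new terms
contain $\xi_{e\tau} \xi_{\tau\mu}$ or its conjugate, which suggests looking
for simultaneous zeros of $\xi_{e\mu}$ and $\xi_{e\tau}$. We do so in
section~\ref{decoupling}.

\section{Analytical procedure}
\label{procedure}

We reduce~\eqref{system} to a quartic equation for $u \equiv p_3^2$. In this
section we write $a, b, c$ for $a_{12}, b_{12}, c_{12}$, and $a_i, b_i, c_i$
for $a_{i3}, b_{i3}, c_{i3}$ ($i = 1, 2$). Let
\be
\alpha_i = a_i p_3, \quad
\beta_i = b_i q_3, \quad
n_i = \alpha_i^2 + \beta_i^2, \quad
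t_i = b^2 \alpha_i^2 + a^2 \beta_i^2,
\ee
and
\begin{subequations}
\begin{align}
S &= a \alpha_1 \alpha_2 + b \beta_1 \beta_2,
& T &= b \alpha_1 \alpha_2 + a \beta_1 \beta_2,
\\
W_1 &= b \alpha_1 \beta_2 - a \beta_1 \alpha_2,
& W_2 &= b \beta_1 \alpha_2 - a \alpha_1 \beta_2.
\end{align}
\end{subequations}
Since $q_3^2 = 1 - u$, the quantities $n_i$, $t_i$, $S$, and $T$ are linear
in $u$. Direct expansion gives
\be
\label{identities}
\begin{gathered}
T^2 + W_1^2 = n_2 t_1, \qquad
T^2 + W_2^2 = n_1 t_2, \qquad
S T - W_1 W_2 = a b\, n_1 n_2, \\
S^2 + T^2 + W_1^2 + W_2^2 = \left( a^2 + b^2 \right) n_1 n_2.
\end{gathered}
\ee

The $(i,3)$ equation in~\eqref{system} is
$\alpha_i p_i + \beta_i q_i = c_i$. With
$s_i \equiv \alpha_i q_i - \beta_i p_i$ it implies
\be
\label{back}
s_i^2 = n_i - c_i^2, \qquad
n_i p_i = c_i \alpha_i - s_i \beta_i, \qquad
n_i q_i = c_i \beta_i + s_i \alpha_i.
\ee
The $(1,2)$ equation, multiplied by $n_1 n_2$, becomes
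\be
\label{unsquared}
c_1 c_2 S - c\, n_1 n_2 + s_1 s_2 T = - c_2 W_1 s_1 - c_1 W_2 s_2.
\ee
When we square this and use~\eqref{identities}, a factor $n_1 n_2$ splits off
and leaves\footnote{Equation~\eqref{squared} also holds for solutions with
  $n_1 n_2 = 0$. Regard the $c_{ij}$ as functions of the $p_i$ and $q_i$,
  defined by~\eqref{system}. Then $n_1 n_2$ times~\eqref{squared} is a
  polynomial identity on the product of three circles. That variety is
  irreducible, and $n_1 n_2$ does not vanish identically on it when
  $D_3 \neq 0$.}
\be
\label{squared}
P = 2 s_1 s_2 \left( c T - a b c_1 c_2 \right),
\ee
where
\be
P \equiv c^2 n_1 n_2 + T^2 - 2 c c_1 c_2 S - c_2^2 t_1 - c_1^2 t_2
+ \left( a^2 + b^2 \right) c_1^2 c_2^2.
\ee
Squaring once more, we obtain
\be
\label{quartic}
P^2 - 4 \left( n_1 - c_1^2 \right) \left( n_2 - c_2^2 \right)
\left( c T - a b c_1 c_2 \right)^2 = 0.
\ee
The slopes of $n_i$ and $T$ as functions of $u$ are $\omega_{i3}$ and
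$\kappa_3$. Hence~\eqref{quartic} is a \emph{quartic equation for $u$} with
leading coefficient $D_3^2$, and it is solvable by radicals.

Given $\mc_\nu$, $M_R$, and $M_{3,4}$, one proceeds as follows.
\begin{enumerate}
\item Take a root $u$ of~\eqref{quartic}, and set $p_3 = \pm \sqrt{u}$ and
  $q_3 = \pm \sqrt{1 - u}$.
\item Compute $s_{1,2}$ from~\eqref{back}. Choose the sign of $s_1 s_2$ so
  that~\eqref{squared} holds, and then their common sign so
  that~\eqref{unsquared} holds.
\item Obtain $p_{1,2}$ and $q_{1,2}$ from~\eqref{back}, and the Yukawa
  couplings from~\eqref{pq}.
\end{enumerate}
At an exceptional root with $n_1 n_2 = 0$ one returns to~\eqref{system},
which for known $p_3$ and $q_3$ only requires intersecting lines with
circles. The four roots, together with the sign changes
$\Delta_1 \to - \Delta_1$ and $\Delta_2 \to - \Delta_2$, account for the
sixteen solutions.

\section{Results}
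\label{results}

\subsection{The suppression of $\mu^- \to e^- e^+ e^-$}
\label{decoupling}

Suppose that
\be
\label{condition}
\xi_{e \mu} = \xi_{e \tau} = 0.
\ee
Then both matrices~\eqref{matching} are block-diagonal, and electron number
is a symmetry of the dimension-four Lagrangian below the seesaw scale. The
decays $\mu^- \to e^- e^+ e^-$, $\tau^- \to e^- e^+ e^-$, and
$\tau^- \to e^- \mu^+ \mu^-$ vanish to all orders in $\xi / y$. Neither loops
nor running within the low-energy theory can regenerate them, or generate
$\mu^- \to e^- \gamma$.

We first ask whether~\eqref{condition} is possible when $G = 0$, as at tree
level. The condition says that $\vec e_1 = (1,0,0)^T$ is an eigenvector of
$\xi$. It is then also an eigenvector of $F^\dagger F$, which is a function
of $\xi$; the eigenvalue is $\lambda = \sum_\ell |F_{e \ell}|^2$. From
$F^{-1} = (F^\dagger F)^{-1} F^\dagger$ we get
$(F^{-1})_{e \ell} = F_{e \ell}^\ast / \lambda$. Because $\Delta_1$ is
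diagonal,
\be
\label{nogo}
\left( \mc_\nu \right)_{e \ell} \left( \mc_\nu^{-1} \right)_{e \ell}
= F_{e \ell} \left( F^{-1} \right)_{e \ell}
= \frac{|F_{e \ell}|^2}{\lambda} \in [0, 1].
\ee
For generic phases the left-hand side is not even real. For the phases chosen
in~\cite{source}, $\mc_\nu = U \diag (m_1, m_2, m_3)\, U^T$ with a real
mixing matrix $U$, and the Cauchy--Schwarz inequality gives
\be
\label{CS}
\left( \mc_\nu \right)_{ee} \left( \mc_\nu^{-1} \right)_{ee}
= \Big( \sum_j U_{ej}^2\, m_j \Big) \Big( \sum_j \frac{U_{ej}^2}{m_j} \Big)
> 1.
\ee
This contradicts~\eqref{nogo} for either mass ordering and any lightest mass.
The conclusion is not affected by $V_L$, which under~\eqref{condition} acts
on $\mu$ and $\tau$ only.

Next we restore $G$. Let $\vec e_2 = (0, \cos \psi, \sin \psi)^T$ and
$\vec e_3 = (0, - \sin \psi, \cos \psi)^T$, and take
\be
\label{family}
\begin{gathered}
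M_R^{-1} = \frac{\Pi}{m} + \frac{\sigma}{m'}\, \vec e_3 \vec e_3^{\,T},
\qquad |\sigma| = 1, \\
\Pi = \cos \chi \left( \vec e_1 \vec e_1^{\,T}
- \vec e_2 \vec e_2^{\,T} \right)
+ \sin \chi \left( \vec e_1 \vec e_2^{\,T} + \vec e_2 \vec e_1^{\,T} \right).
\end{gathered}
\ee
Since $\Pi^2 = 1 - \vec e_3 \vec e_3^{\,T}$, the heavy-neutrino masses are
$m$, $m$, and $m'$. Condition~\eqref{condition} holds, while
\be
\xi_{\mu \tau} = - \frac{\sin 2 \psi}{32 \pi^2}
\ln \frac{m^{\prime 2}}{m^2}.
\ee
In appendix~\ref{appendixA} we compute the $D_k$ for these matrices. Together
with section~\ref{light}, that computation proves the following:
\begin{quote}
Let $M_3 \neq M_4$. Let $\mc_\nu$ have no zeros on the diagonal and satisfy
$\mc_{23}^2 \neq \mc_{22} \mc_{33}$. Choose any $m \neq m'$ and any angles
with $\sin 2 \psi \, \sin 2 \chi \neq 0$. Then, for all but finitely many
phases $\sigma$, there are Yukawa couplings with which~\eqref{family}
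reproduces $\mc_\nu$. They have $\xi_{e\mu} = \xi_{e\tau} = 0$ and
$\xi_{\mu\tau} \neq 0$.
\end{quote}
The effect of $V_L$ on lepton mixing can be included exactly. One prescribes
the $\mu$--$\tau$ rotations $V_{L,R}$ and chooses $\mc_\nu$ such that
$V_L^T \mc_\nu V_L$ fits the data. If the resulting $d_{\mu,\tau}$ and
$\delta_{\mu,\tau}$ are nonzero, \eqref{enhanced} then gives two linear
equations for $\gamma_\mu$ and $\gamma_\tau$.

\subsection{Benchmark points}

All the numbers below come from substitution in the preceding formulas, with
$y_\mu = 6.07 \times 10^{-4}$ and $y_\tau = 1.02 \times 10^{-2}$.

We begin with the three benchmark points of~\cite{source}. Points~2 and~3
rely on a small $\xi_{e\mu}$, so section~\ref{suppressing} applies; the steps
are shown in table~\ref{bench}.
\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|} \hline
 & Point 2 & Point 3 \\ \hline
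$d_e,\ d_\mu,\ d_\tau$ & $-0.476,\ -0.352,\ -0.187$
 & $-0.149,\ -0.135,\ 0.482$ \\
$\delta_e,\ \delta_\mu,\ \delta_\tau$ & $0.060,\ -0.484,\ -0.500$
 & $-0.497,\ 0.146,\ -0.439$ \\
$\gamma_e,\ \gamma_\mu,\ \gamma_\tau$ & $0.5,\ -0.5,\ 0.05$
 & $0.4,\ -0.34,\ 0.49$ \\
$\Omega$ & $2.62 \times 10^{-5}$ & $3.87 \times 10^{-4}$ \\
$\xi_{e\mu}$ & $-1.7 \times 10^{-6}$ & $-2.5 \times 10^{-6}$ \\
$\xi_{e\tau},\ \xi_{\mu\tau}$ & $0.0246,\ -0.00687$ & $0.00169,\ 0.0113$
 \\ \hline
$r_e,\ r_\mu$ & $-0.286,\ -0.0591$ & $-0.00433,\ 0.0201$ \\
$l_e,\ l_\mu$ & $0.00135,\ -0.00048$ & $0.0194,\ -0.0371$ \\
$\theta_R,\ \theta_L$ & $-0.0020,\ 0.0014$ & $-0.0027,\ -0.0067$ \\
$\rho_{e\mu},\ \rho_{\mu e}$ & $0.0082,\ -0.0003$ & $-0.0036,\ -0.0034$
 \\ \hline
BR quoted in~\cite{source} & $4.0 \times 10^{-13}$ & $3.0 \times 10^{-13}$ \\
BR, terms linear in $\xi$ & $4.0 \times 10^{-13}$ & $2.9 \times 10^{-13}$ \\
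BR from~\eqref{second} & $4 \times 10^{-10}$ & $1.5 \times 10^{-9}$ \\ \hline
\end{tabular}
\end{center}
\caption{$\BR (\mu^- \to e^- e^+ e^-)$ at two benchmark points
  of~\cite{source}. The matrix $\xi$ follows from the heavy-neutrino masses
  and mixing angles given there. \label{bench}}
\end{table}
Keeping only the terms linear in $\xi$, we recover the published BRs. The
quadratic terms raise them by factors of about $1000$ and $5000$, far above
the experimental bound. The next terms in the series are of relative order
$r_\ell^2$ and $l_\ell^2$, which is roughly ten percent in the amplitude for
point~2 and much less for point~3.

Point~1 has $\gamma_\ell = 0.499,\ 0.5,\ -0.5$ and
$\Omega = 1.84 \times 10^{-5}$, and we use~\eqref{inequality}. There
$(\xi_{e\mu}, \xi_{e\tau}, \xi_{\mu\tau}) = (-0.0036, -0.0090, 0.031)$. The
corresponding off-diagonal elements of
$(\Gamma_2 + \delta \Gamma_2)^\dagger (\Gamma_2 + \delta \Gamma_2)$ have
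moduli below $1.1 \times 10^{-4}$, $10^{-5}$, and $3 \times 10^{-5}$, so
$\epsilon < 1.3 \times 10^{-3}$. The quoted BRs of $\tau^- \to e^- e^+ e^-$
and $\tau^- \to \mu^- \mu^+ \mu^-$ are $1.1 \times 10^{-9}$ and
$1.5 \times 10^{-8}$. They require $\Sigma_{\tau e} > 1.3 \times 10^{-3}$ and
$\Sigma_{\tau \mu} > 1.8 \times 10^{-2}$. Hence
\be
\frac{\BR \left( \mu^- \to e^- e^+ e^- \right)}
{\BR \left( \tau^- \to e^- e^+ e^- \right)} \ge
\frac{1}{8 \gamma^2 B_\tau} \left( \sqrt{\Sigma_{\tau \mu} - \epsilon}
- \frac{\epsilon}{\sqrt{\Sigma_{\tau e}}} \right)^2 > 0.02.
\ee
Those two $\tau^-$ rates thus imply
$\BR (\mu^- \to e^- e^+ e^-) > 2 \times 10^{-11}$, whereas the first-order
value is $4.9 \times 10^{-13}$.

Finally, we give a point of the type~\eqref{family} with real, perturbative
couplings. We take the oscillation parameters and phases of~\cite{source},
with normal ordering and $m_1 = 5$\,meV:
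\be
\label{Mexample}
\mc_\nu = \begin{pmatrix}
7.52 & -3.49 & -5.94 \\ -3.49 & 32.59 & 20.23 \\ -5.94 & 20.23 & 25.34
\end{pmatrix} \mathrm{meV}.
\ee
By~\eqref{CS}, this matrix excludes~\eqref{condition} at tree level. Let
\be
\begin{gathered}
M_3 = 770\,\mathrm{GeV}, \quad M_4 = 760\,\mathrm{GeV}, \quad
m = 10^{13}\,\mathrm{GeV}, \quad m' = 8 m, \\
\sigma = 1, \quad \psi = \pi / 4, \quad \cos \chi = -0.742, \quad
\sin \chi > 0, \\
\Delta_1 = \diag (0.0653,\ 0.0475,\ 0.0808), \quad
\Delta_2 = \diag (0,\ 0.600,\ 0.575).
\end{gathered}
\ee
Then $m F = - 23774\,\mathrm{GeV}^2\,
(\Pi + 0.1222\, \vec e_3 \vec e_3^{\,T})$ and
$m G = 2208\,\mathrm{GeV}^2\, (\Pi + 0.1364\, \vec e_3 \vec e_3^{\,T})$.
Equation~\eqref{seesaw} returns~\eqref{Mexample} up to rounding, with no
large cancellation between its two terms.

For $\gamma_\mu = 0.5$ and $\gamma_\tau = 0$ we find
$\xi_{\mu\tau} = -0.0132$, $r_\mu = 0.0177$, and $l_\mu = 0.001$. The effect
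of $V_L$ on lepton mixing is therefore negligible. With
$\Omega = 6.7 \times 10^{-4}$,
\be
\BR \left( \tau^- \to \mu^- \mu^+ \mu^- \right) \simeq 2.3 \times 10^{-9}.
\ee
The BR of $\tau^- \to \mu^- e^+ e^-$ is approximately
$|\gamma_e / \gamma_\mu|^2$ times this value. The three decays that violate
electron number vanish for every $\gamma_e$.

\section{Conclusions}
\label{conclusions}

It was found in~\cite{source} that radiative corrections strongly modify the
link between neutrino data and charged-lepton decays in the model with soft
flavour violation. We have shown that, for $M_3 \neq M_4$, they remove the
constraints on $M_R$ on which that link rests. Almost any $M_R$ reproduces a
given light-neutrino mass matrix, and the required Yukawa couplings follow
from the quartic equation~\eqref{quartic}.

The decay amplitudes also need more than a first-order treatment. When both
$\tau \to e$ and $\tau \to \mu$ transitions are within experimental reach,
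their product can dominate $\mu^- \to e^- e^+ e^-$, as it does at the
benchmark points of~\cite{source}. Keeping all five decays in reach requires,
in general, control of the two separate couplings in~\eqref{second}.
Alternatively, the freedom in $M_R$ allows electron number to be conserved
below the seesaw scale while two $\tau^-$ decays remain observable. For
generic phases, and also for the phases of~\cite{source}, this possibility
exists only because of the radiative corrections.

Our treatment has two limitations. We have used~\eqref{seesaw} as it stands,
without resumming its logarithms. Moreover, the matching~\eqref{matching} is
done at one loop, and~\eqref{condition} is a choice of parameters rather than
a symmetry of the full theory. Two-loop matching at the seesaw scale will in
general leave a residual muon decay, which we have not computed.

\appendix

\setcounter{equation}{0}
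\renewcommand{\theequation}{A\arabic{equation}}

\section{The non-vanishing of the $D_k$}
\label{appendixA}

For the matrices~\eqref{family},
\be
F = f(m) \left( \Pi + z\, \vec e_3 \vec e_3^{\,T} \right), \qquad
G = g(m) \left( \Pi + z'\, \vec e_3 \vec e_3^{\,T} \right),
\ee
where $z = \sigma f(m') / f(m)$ and $z' = \sigma g(m') / g(m)$. Both numbers
are nonzero. They differ when $m \neq m'$, because $g/f$ is strictly
monotonic. We assume $\sin 2 \psi \, \sin 2 \chi \neq 0$ and define
\be
w = \cot^2 \psi, \qquad
\phi_2 = z / w - \cos \chi, \qquad
\phi_3 = z w - \cos \chi.
\ee
A prime will denote the replacement $z \to z'$, and
$N \equiv \phi_2 \phi_3 \phi_2' \phi_3'$. The diagonal elements of
$F / f(m)$ are $\cos \chi$, $\phi_2 \cos^2 \psi$, and $\phi_3 \sin^2 \psi$.
Hence $F$ and $G$ have no diagonal zeros, except for at most four values of
$\sigma$. With a suitable choice of square roots, on which the $D_k$ do not
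depend,
\be
a_{12} = \frac{\sin \chi}{\sqrt{\cos \chi} \sqrt{\phi_2}}, \qquad
a_{13} = \frac{\sin \chi}{\sqrt{\cos \chi} \sqrt{\phi_3}}, \qquad
a_{23} = - \frac{z + \cos \chi}{\sqrt{\phi_2} \sqrt{\phi_3}},
\ee
and $b_{ij} = a_{ij}'$. Using
$a_{23}^2 - 1 = z (1 + w)^2 \cos \chi / (w \phi_2 \phi_3)$, we obtain
\begin{subequations}
\begin{gather}
\omega_{12} = \frac{(z' - z) \sin^2 \chi}{w\, \phi_2 \phi_2' \cos \chi},
\qquad
\omega_{13} = \frac{w\, (z' - z) \sin^2 \chi}{\phi_3 \phi_3' \cos \chi},
\\
\omega_{23} = \frac{(1 + w)^2 (z' - z) \left( z z' - \cos^2 \chi \right)
\cos \chi}{w N},
\\
\kappa_1^2 = \frac{(z - z')^2 \sin^4 \chi}{N \cos^2 \chi},
\qquad
\kappa_3^2 = \frac{(1 + w)^2 (z - z')^2 \sin^4 \chi}{N \phi_3 \phi_3'}.
\end{gather}
\end{subequations}
Therefore,
\begin{subequations}
\begin{align}
D_1 &= \frac{(z - z')^2 \sin^4 \chi}{N \cos^2 \chi}
\left( 1 - c_{23}^2 \right),
\\
D_3 &= \frac{(1 + w)^2 (z - z')^2 \sin^2 \chi}{N \phi_3 \phi_3'}
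\left[ \sin^2 \chi - c_{12}^2 \left( z z' - \cos^2 \chi \right) \right].
\end{align}
\end{subequations}
The quantity $D_2$ follows from $D_3$ through $2 \leftrightarrow 3$ and
$w \to 1/w$.

Since $z z' \propto \sigma^2$, the square bracket vanishes for at most two
values of $\sigma$, and for none if $c_{12} = 0$. Thus $D_2$ and $D_3$ are
nonzero for all but finitely many $\sigma$, whatever $\mc_\nu$. Moreover,
$D_1 \neq 0$ precisely when $\mc_{23}^2 \neq \mc_{22} \mc_{33}$. This proves
the statement in section~\ref{decoupling}.

If we interchange the flavours $e$ and $\tau$ in~\eqref{family}, then $D_1$
takes the form found above for $D_3$. Hence, for every $\mc_\nu$ without
diagonal zeros, each $D_k$ is nonzero for some $M_R$, as was needed in
section~\ref{light}.

\end{document}
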